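\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\s}{\mathfrak s}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\SW}{SW}

\begin{document}

\title[A short proof of the Baykur--Stipsicz--Szab\'o theorem]{A short proof of the Baykur--Stipsicz--Szab\'o theorem on four-manifolds with fundamental group $\Z_{4m+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baykur, Stipsicz and Szab\'o proved that a smoothable closed oriented four-manifold with fundamental group $\Z_{4m+2}$ and odd intersection form has infinitely many smooth structures, unless $b^+=b^-\le 7$. We derive this from a single construction that starts with products of surfaces. The proof uses no previously known exotic manifold, no Lefschetz fibration and no presentation of the group of a torus complement. It works unless $b^+=b^-\le 3$.
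\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}\label{main}
Let $X$ be a closed oriented topological four-manifold with fundamental group $\Z_{4m+2}$, $m\ge0$, and odd intersection form. Unless $b^+(X)=b^-(X)\le 3$, it admits either no smooth structure or infinitely many pairwise non-diffeomorphic ones.
\end{theorem}

\subsection*{Previous results}
With $7$ in place of $3$, this is the main theorem of Baykur, Stipsicz and Szab\'o \cite[Theorem~1.1]{BSS}. Blow-ups and orientation reversal reduce it to constructing families of signature $0$ and $-1$. In \cite{BSS} these come from several sources.
\begin{itemize}
\item Signature $0$ uses three constructions, all based on the Lefschetz fibrations that Baykur and Hamada \cite{BH} build from mapping class group relations.
\item Signature $-1$ with $b^+$ odd uses the manifolds of Akhmedov and Park \cite{AP}. Their fundamental groups have recently been re-examined in detail in \cite{Ki,BK2}.
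\item Signature $-1$ with $b^+$ even extends work of Stipsicz and Szab\'o \cite{SS}. It uses the based-loop calculations of Baldridge and Kirk \cite{BK1} and a determination of all basic classes.
\end{itemize}
Ladu and Tagliente \cite{LT} treat the groups $\Z_{4k}$ when $b^\pm\ge15$, again using \cite{BH}. Baykur \cite{Ba} has since found much smaller examples of signature zero by summing $\Sigma_2\times\Sigma_2$ with $T^4$ along its diagonal. These include exotic copies of $\#_3(\mathbb{CP}^2\#\CPb)$, which require nine Luttinger surgeries and an explicit calculation with based loops. He also treats finite cyclic groups in signature zero, and reports examples with $\pi_1=\Z_2$ and $b^\pm=1$. We therefore claim no priority for lowering $7$ to $3$.

\subsection*{What is new}
Our contribution is the proof. One construction gives both signatures and both parities of $b^+$. We remove a surface $\Sigma$ of square zero from a symplectic manifold, perform torus surgeries, and identify the boundary with itself by a free involution. The involution exchanges the two standard curves on each handle of $\Sigma$. With this choice, a short centralizer argument (Lemma~\ref{commute}) shows that the meridians of the main surgery tori are null-homotopic, without using any surgery relation. The rest of the group then collapses at once. The framing of $\Sigma$, the signs and conjugating words in the relations, and the surgery parameter play no role in this calculation. The only quoted results are the general theorems in Section~\ref{tools}, all published by 1997. We do not address irreducibility or the second theorem of \cite{BSS}, on fake projective planes.

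Several ideas are borrowed. Free quotients of doubles come from \cite{LLP,SS,BSS}, the braided torus from \cite{AP}, and the passage from $\Z_2$ to $\Z_{4m+2}$ from \cite{BSS}. Killing a meridian by a commutation relation from the other side of a sum appears in \cite{BK1,AP,SS}. The diagonal of $\Sigma_2\times\Sigma_2$ is used to reach signature zero in \cite{Ba}, in a different sum. Lemma~\ref{growth} is the argument of Fintushel, Park and Stern \cite{FPS}, in the polynomial form also used in \cite{LT}.

\section{Standard tools}\label{tools}

From now on manifolds are smooth, connected and oriented, and $\nu$ denotes a thin open tubular neighbourhood. Let $L$ be an embedded torus of square zero, with meridian $\mu_L$, and let $\lambda_L\subset\partial\nu L$ be a push-off of an essential simple curve on $L$. The \emph{$k$-surgery} on $L$ replaces $\nu L$ by $T^2\times D^2$, with $\partial D^2$ attached along $k\mu_L+\lambda_L$. It preserves the Euler characteristic $\chi$ and the signature $\sigma$. It adds the relation $\mu_L^k\lambda_L=1$, and no generators, to the group of the exterior. A \emph{dual} of a component of a link of tori is a torus of square zero that meets this component transversally once and misses the others.

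We write $\SW$ for the Seiberg--Witten invariant and consider only spin$^c$ structures of expected dimension zero.

\begin{enumerate}
\item[(T1)] \emph{Classification} \cite[Theorem~C]{HK}, \cite{Do}. Closed smooth four-manifolds with the same finite cyclic fundamental group, odd intersection forms, and the same $b^+$ and $b^-$ are homeomorphic.

\item[(T2)] \emph{Symplectic operations} \cite{Go}. A Lagrangian torus that is nonzero in real homology becomes symplectic, with either orientation, after an arbitrarily small perturbation of the form. A positive transverse double point of a symplectic surface can be smoothed or blown up symplectically. The sum of two symplectic four-manifolds along symplectic surfaces of square zero and equal area is symplectic, for any normal bundle identification that preserves the orientation of the surfaces and reverses that of the fibres. Two symplectic surfaces that meet the gluing surfaces once, positively and transversally at corresponding points, can be joined to a symplectic surface in the sum.

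\item[(T3)] \emph{Nonvanishing} \cite{Ta,KMT}. If $M$ is closed and symplectic with $b^+(M)>1$, and $V$ is closed with $b_1(V)=b^+(V)=0$, then $\SW_{M\#V}\not\equiv0$.

\item[(T4)] \emph{Finiteness, adjunction and wall-crossing} \cite{KM,Mo}. On a closed manifold with $b^+>1$, only finitely many $\s$ have $\SW(\s)\ne0$, and for these $c_1(\s)$ vanishes on every embedded torus of square zero. On a closed manifold with $b^+=1$ and $b_1=0$, the function $\SW$ is bounded in each of the two chambers.

\item[(T5)] \emph{Surgery formula} \cite{MMS}. Let $E$ be compact with boundary $T^3$ and with a class $H\in H_2(E)$ of positive square. Let $\s$ be a spin$^c$ structure on $E$ with $c_1(\s)|_{\partial E}=0$. For primitive $\gamma\in H_1(\partial E)$, let $f(\gamma)$ be the sum of $\SW$ over all extensions of $\s$ to the filling of $E$ by $T^2\times D^2$ with slope $\gamma$. For fillings with $b^+=1$, use the chamber determined by $H$. If $\mu,\lambda$ are part of a basis of $H_1(\partial E)$, then
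\[ f(k\mu+\lambda)=\pm kf(\mu)\pm f(\lambda), \]
where the signs come from homology orientations and do not depend on $\s$.
\end{enumerate}

\begin{lemma}\label{growth}
Let $M$ be a closed symplectic four-manifold containing disjoint tori $L_1,\dots,L_r$ of square zero, $r\ge2$, each with a dual. Suppose their exterior contains a class $H$ of positive square. Fix curves $\lambda_{L_i}$ and integers $e_i$. Let $M_p$ be the result of $(p+e_i)$-surgery on every $L_i$, and suppose $b_1(M_p)=0$ for all $p\in\Z$. Let $V$ be closed with $b_1(V)=b^+(V)=0$. Then each diffeomorphism type occurs only finitely often among the manifolds $M_p\#V$.
\end{lemma}

\begin{proof}
The classes $[L_i]$ span an isotropic subspace of dimension $r$, so $b^+(M)\ge2$. By (T3) there is an $\s$ on $M\#V$ with $\SW(\s)\neq0$. Let $E$ be the exterior of the link in $M\#V$. By (T4), $c_1(\s)$ vanishes on each $L_i$, and hence on $\partial E$.

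For a tuple of slopes $\gamma=(\gamma_1,\dots,\gamma_r)$, let $f(\gamma)$ be the sum of $\SW$ over all extensions of $\s|_E$ to the corresponding filling. Two extensions differ by an integral combination of the Poincar\'e duals of the core tori. If the filling has $b^+=1$, the cores are torsion, since they have square zero and are orthogonal to $H$. The sum then has at most $|\mathrm{Tors}\,H_2|$ terms. So by (T4) all these sums are finite. Moreover, for the tuple $\gamma(p)$ giving $M_p\#V$, the number $|f(\gamma(p))|$ is bounded in terms of the oriented diffeomorphism type of $M_p\#V$.

For the tuple of meridians, the extensions are $\s+\sum j_i\,\mathrm{PD}[L_i]$. Applying (T4) to the duals shows that only $\s$ contributes, so $f=\pm\SW(\s)$ there. Applying (T5) to one boundary component at a time now gives
\[ |f(\gamma(p))|=|\SW(\s)|\,|p|^r+O(|p|^{r-1}), \]
which tends to infinity with $|p|$. Thus each oriented type, and so each unoriented type, occurs finitely often.
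\end{proof}

\section{The construction}

A \emph{handle pair} on a surface is a pair of simple closed curves meeting transversally once. Different handle pairs in a collection are taken disjoint. Write $T^2=\{(z,w):|z|=|w|=1\}$ and $o=(1,1)$. Let $C$ be a closed surface of genus two with handle pairs $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$.

\subsection{A surface of square zero}
Fix $h\ge1$ and one row of the following table.
\[
\begin{array}{l|ccccc}
 & Y & T & S & S\cdot S & d\\ \hline
\text{Case I} & T^2\times S^2 & T^2\times\pt & o\times S^2 & 0 & 2\\
\text{Case II} & C\times C & \alpha_1\times\beta_1 & \text{the diagonal} & -2 & 1
\end{array}
\]
The torus $T\subset Y$ has square zero and meets $S$ transversally once. We may assume that $T$ and $S$ are symplectic and meet positively. In Case II this uses (T2), since $T$ is Lagrangian for the product form. Identify $T$ with $T^2$ so that $T\cap S=o$.

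Let $B=D\cup P\cup D'$ be a closed surface of genus $h$, where $D$ and $D'$ are disjoint discs and $P$ is their exterior. Sum $T^2\times B$ with $Y$, along $T$ and the fibre over the centre of $D'$. This gives a symplectic manifold and a symplectic surface
\[
(T^2\times D)\cup(T^2\times P)\cup(Y\setminus\nu T)\ \supset\ S'=(o\times D)\cup(o\times P)\cup S_0 ,
\]
where $S_0=S\setminus\nu T$ and $S'\cdot S'=S\cdot S$. Identify $D$ with $\{\zeta\in\mathbb C:|\zeta|\le2\}$ and put
\[ A=\{(z,w^d,w):|z|=|w|=1\}\subset T^2\times D .\]
This is an embedded torus. It is symplectic, because it covers $T^2$ and projects to a curve in $D$. It has square zero, because scaling the last coordinate displaces it. It meets $S'$ positively and transversally at the $d$ points $(o,\zeta)$ with $\zeta^d=1$.

Smooth the double point of $S'\cup A$ at $\zeta=1$. If $d=2$, blow up the one at $\zeta=-1$. We obtain a symplectic manifold $Z$ and a connected embedded symplectic surface $\Sigma$ with
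\[ \Sigma\cdot\Sigma=S\cdot S+2d-4(d-1)=0 .\]
The triple $(\chi(Z),\sigma(Z),g(\Sigma))$ is $(1,-1,h+1)$ in Case I and $(4,0,h+3)$ in Case II.

Let $N\subset Z$ be $T^2\times D$, blown up if $d=2$. Writing $P$ for $o\times P$, we have
\[ \Sigma=Q\cup P\cup S_0,\]
where $Q=\Sigma\cap N$ is a once-punctured torus. Choose the following handle pairs on $\Sigma$.
\begin{itemize}
\item On $Q$, take a $z$-circle $\xi$ and a $w$-circle $\eta$ of $A$. They represent $(1,0)$ and $(0,d)$ in $\pi_1(N)=\Z^2$.
\item On $P$, take any pairs $(a_1,b_1),\dots,(a_h,b_h)$.
\item On $S_0$, in Case II, take the diagonal copies of $(\alpha_1^+,\beta_1^+)$ and $(\alpha_2,\beta_2)$. Here $\alpha_1^+$ and $\beta_1^+$ are parallel copies of $\alpha_1$ and $\beta_1$.
\end{itemize}

\subsection{The surgery tori}
Let $W=Z\setminus\nu\Sigma$. It contains $F\times P$, where $F$ is $T^2$ minus a small open disc about $o$. Let $y_0,y_1\subset F$ be two disjoint $w$-circles. In $F\times P$ take the disjoint tori
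\[
L_0=y_0\times b_1,\qquad L_i=y_1\times a_i\quad(1\le i\le h).
\]
The curve $\lambda$ is the product push-off of $y_0\times\pt$ for $L_0$, and of $\pt\times a_i$ for $L_i$. Duals are given by the product of a $z$-circle in $F$ with a parallel copy of $a_1$ for $L_0$, and of $b_i$ for $L_i$.

In Case II we also take five tori in $C\times C$, again with product push-offs.
\[
\begin{array}{c|ccccc}
 & K_1&K_2&K_3&K_4&K_5\\ \hline
\text{torus}&\beta_1\times\alpha_2&\beta_1^+\times\beta_2&\beta_2\times\alpha_1^+&\alpha_2\times\alpha_1&\alpha_1^+\times\alpha_1\\
\lambda&\pt\times\alpha_2&\pt\times\beta_2&\beta_2\times\pt&\pt\times\alpha_1&\pt\times\alpha_1\\
\text{dual}&\alpha_1^*\times\beta_2^*&\alpha_1^*\times\alpha_2^*&\alpha_2^*\times\beta_1^*&\beta_2^*\times\beta_1^*&\beta_1^*\times\beta_1^*
\end{array}
\]
Each occurrence of a star denotes a new parallel copy. Two product tori meet only if their first factors meet and their second factors meet. A product torus meets the diagonal only if its two factors meet. Hence the $K_j$ are disjoint, the last row does consist of duals, and all ten tori miss $T\cup S$ and so lie in $W$.

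Put $K=\bigcup K_j$ in Case II and $K=\emptyset$ in Case I, and let $\LL=L_0\cup\dots\cup L_h\cup K$. For $p\in\Z$, let $W_p$ be obtained from $W$ by $p$-surgery on every component of $\LL$, except that on $K_5$ we perform $(p+1)$-surgery. The only purpose of $K_5$ is to make the intersection form odd.

\subsection{Closing up}
There is an orientation-reversing involution $\varphi$ of $\Sigma$ that preserves each of $Q$, $P$ and $S_0$, fixes a point $q_0\in\partial Q$, and exchanges the two curves of every chosen handle pair. To construct it, take copies of $\mathbb R^2/\Z^2$ with the involution that swaps the coordinates. Join them in a chain by equivariant connected sums at fixed points off the coordinate circles. The first torus gives $Q$ and the next $h$ give $P$. In Case I, $S_0$ is a small invariant disc in the last torus.

Choose any trivialization of the normal bundle of $\Sigma$, so that $\partial W_p=\partial W=\Sigma\times S^1$ with $S^1\subset\mathbb C$. Then $\Phi(q,\theta)=(\varphi(q),-\theta)$ is a free orientation-reversing involution of $\partial W$. Define
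\[ M=W\cup_\Phi W,\qquad M_p=W_p\cup_\Phi W_p .\]
The manifold $M$ is the symplectic sum of $(Z,\omega)$ and $(Z,-\omega)$. Indeed, replacing $\omega$ by $-\omega$ reverses the orientations of both $\Sigma$ and its normal bundle, so (T2) applies to $\Phi$.

Exchanging the two copies of $W_p$ is a free orientation-preserving involution of $M_p$. Its quotient $X_p$ is $W_p$ with each boundary point identified with its image under $\Phi$. We have $\chi(X_p)=\chi(Z)+2g(\Sigma)-2$ and $\sigma(X_p)=\sigma(Z)$, that is,
\begin{equation}\label{numbers}
(\chi(X_p),\sigma(X_p))=(2h+1,-1)\ \text{ in Case I},\qquad (2h+8,0)\ \text{ in Case II}.
\end{equation}

\section{The fundamental group}

Take the base point $(o',q_0)\in F\times\partial D$, with $o'\in\partial F$. Let $\mu$ be the loop $\partial F\times q_0$. It is the fibre of $\partial W=\Sigma\times S^1$, so it is central in $\pi_1(\partial W)$. Let $x,y$ be standard generators of $\pi_1(F\times q_0)$ in the $z$- and $w$-directions. Choose them so that $y$ misses $y_0\cup y_1$, while $x$ crosses each of $y_0,y_1$ once.

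\begin{lemma}\label{local}
The kernel of $\pi_1(N\cap W)\to\pi_1(N)=\Z^2$ is the cyclic group generated by $\mu$.
\end{lemma}

\begin{proof}
The kernel is the normal closure of $\mu$, so we must show that $\langle\mu\rangle$ is normal. The complement $N'$ of $A\cup(o\times D)$ in $T^2\times D$ fibres over $T^2\setminus o$, and the fibre is a disc with $d$ punctures. So standard loops $m_1,\dots,m_d$ around the punctures of $o'\times D$ generate a normal subgroup of $\pi_1(N')$.

Near the $j$th double point, $N'$ has fundamental group $\Z^2$, generated by the meridians of the two branches. If we base these along the path used for $m_j$, they are $m_j$ and $\mu$, since the circle $\partial F\times\pt$ slides along that path. After smoothing or blowing up, the local complement has group $\Z$, and either meridian generates it. By van Kampen's theorem, $\pi_1(N\cap W)$ is a quotient of $\pi_1(N')$ in which every $m_j$ equals $\mu^{\pm1}$. Thus $\langle\mu\rangle$ is the image of a normal subgroup under a surjection.
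\end{proof}

Let $G=\pi_1(X_p)$. Half of the fibre $\mu$ joins the base point to its image under $\Phi$, and so defines an element $t\in G$ with $t^2=\mu$. The group $G$ is generated by $t$ and the image of $\pi_1(W\setminus\nu\LL)$. If $\gamma$ is a based loop in $\partial W$ lying over a loop $c$ in $\Sigma$, then $t\gamma t^{-1}$ is represented by a based loop in $\partial W$ lying over $\varphi(c)$. In particular, $t$ normalizes the image $J\subset G$ of $\pi_1(P\times S^1)$.

\begin{lemma}\label{commute}
In $G$, the element $x$ centralizes $J$ and lies in the normal closure of $y$.
\end{lemma}

\begin{proof}
Let $v$ be a based loop in $Q\times S^1$ whose projection to $Q$ is homologous to $\eta$. Then $tvt^{-1}$ is represented by such a loop with projection homologous to $\pm\xi$. By Lemma~\ref{local} there are integers $i,j$ with
\begin{equation}\label{key}
v=y^d\mu^i,\qquad tvt^{-1}=x^{\pm1}\mu^j .
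\end{equation}
The group $J$ is generated by $\mu$ and the loops in $o'\times P$. These loops commute with $\mu$. They also commute with $y$, because $y\times P$ misses $\LL$. So they commute with $v$. Also $\mu$ commutes with $v$, since $v$ lies in $\partial W$. Hence $v$ centralizes $J$. As $t$ normalizes $J$, the element $tvt^{-1}$ centralizes $J$ too, and by \eqref{key} so does $x$.

Finally, $\mu$ is a commutator in $\pi_1(F)=\langle x,y\rangle$, so it lies in the normal closure of $y$. By \eqref{key}, so does $x$.
\end{proof}

\begin{proposition}\label{group}
For every $p$, $\pi_1(X_p)=\Z_2$. Hence $M_p$ is simply connected.
\end{proposition}

\begin{proof}
Say that a loop \emph{dies} if it is null-homotopic in $X_p$, and that a subspace dies if all its loops do. The space $W\setminus\nu\LL$ is the union of the three pieces
\[ N\cap W,\qquad (F\times P)\setminus\nu\LL,\qquad U=Y\setminus\nu(T\cup S\cup K),\]
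glued along the connected sets $F\times\partial D$ and $F\times\partial D'$. It suffices to show that each piece dies. For then $G$ is generated by $t$ with $t^2=1$, and $G\ne1$ since $X_p$ has a connected double cover.

\smallskip
\emph{The first two pieces.} The union $b_1\cup a_1\cup\dots\cup a_h$ does not separate $P$. So for each $i=0,\dots,h$ there is a based loop $c$ in $P$ that crosses the second factor of $L_i$ once and misses the other curves in this union. The map $x\times c\colon S^1\times S^1\to F\times P$ meets $\LL$ in one transverse point, which lies on $L_i$. The meridian of $L_i$ is therefore conjugate to $[x,c]^{\pm1}$, and it dies by Lemma~\ref{commute}.

Thus the map from the group of the second piece to $G$ factors through $\pi_1(F)\times\pi_1(P)$, and the surgery relations say that $y,a_1,\dots,a_h$ die. Then $x$ dies by Lemma~\ref{commute}, and so does $\mu$. By Lemma~\ref{local}, the loops $x,y,\mu$ generate $\pi_1(N\cap W)$, so the first piece dies. Since $\mu$ dies, the identification by $\Phi$ gives the following rule.
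\begin{itemize}
\item[$(*)$] If a lift to $\partial W$ of one curve of a chosen handle pair dies, then so does every lift of the other curve.
\end{itemize}
Hence the $b_i$ die. The group $\pi_1(P)$ is normally generated by the $a_i$, the $b_i$ and $\partial D$, and $o'\times\partial D$ lies in the first piece. So the second piece dies.

\smallskip
\emph{The third piece.} The set $F\times\partial D'$ dies. It contains meridians of $T$ and $S$, and push-offs of generators of $\pi_1(T)$. So $\pi_1(U)\to G$ factors through a homomorphism $\rho\colon\pi_1(Y\setminus\nu K)\to G$ that kills $\pi_1(T)$. In Case I, $\pi_1(T)=\pi_1(Y)$ and we are done.

In Case II we claim that the dual of each $K_j$ has a factor circle that is freely homotopic into $T$ in $Y\setminus K$.
\begin{itemize}
\item For $j=1,2$, use $\alpha_1^*\times q$. It misses $K$ as long as $q$ lies in the connected set $C\setminus(\alpha_2\cup\beta_2)$. Move $q$ to a generic point of $\beta_1$. Then $C\times q$ misses $K$, and we slide the circle within it to $\alpha_1\times q\subset T$.
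\item For $j=3,4,5$, use $q\times\beta_1^*$. It misses $K$ as long as $q$ lies in the connected set $C\setminus(\alpha_1^+\cup\alpha_2\cup\beta_2)$. Move $q$ to a generic point of $\alpha_1$, and slide the circle within $q\times C$ to $q\times\beta_1\subset T$.
\end{itemize}
The meridian of $K_j$ is a commutator of the factor circles of its dual, so $\rho$ kills it. Therefore $\rho$ factors through $\pi_1(C)\times\pi_1(C)$. Mark curves in the second factor by primes. Then $\rho$ kills $\alpha_1$ and $\beta_1'$, which lie on $T$. It kills $\alpha_2',\beta_2',\beta_2,\alpha_1'$ by the surgeries on $K_1,\dots,K_4$. So it kills the diagonal curves $\alpha_1\alpha_1'$ and $\beta_2\beta_2'$. By $(*)$ it kills $\beta_1\beta_1'$ and $\alpha_2\alpha_2'$, and hence the two remaining generators $\beta_1$ and $\alpha_2$. Thus $U$ dies.
\end{proof}

\section{The intersection form}

\begin{proposition}\label{form}
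The intersection form of $X_p$ is odd. The pair $(b^+,b^-)$ is $(h-1,h)$ in Case I and $(h+3,h+3)$ in Case II.
\end{proposition}

\begin{proof}
The Betti numbers follow from \eqref{numbers} and Proposition~\ref{group}. In Case I the form is odd because its signature is $-1$.

In Case II it suffices to show that $W_p$ is not spin. For then the simply connected manifold $M_p$ contains an immersed sphere on which $w_2$ is nonzero, and the image of this sphere in $X_p$ has odd square.

Suppose that $W_p$ is spin. For $j=4,5$, write $\mu_j,\lambda_j$ for the meridian and surgery curve of $K_j$. The spin structure on $\partial\nu K_j=T^3$ differs from that of the translation-invariant framing by a homomorphism $\epsilon_j\colon H_1(T^3)\to\Z_2$. The invariant spin structure on a circle does not extend over the disc. So our spin structure extends over the filling of slope $\gamma$ exactly when $\epsilon_j(\gamma)=1$.

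We have $\epsilon_j(\mu_j)=1$, since otherwise $w_2(W)$ would be nonzero on the dual of $K_j$, which has square zero. The spin structure extends over the slopes $p\mu_4+\lambda_4$ and $(p+1)\mu_5+\lambda_5$. It follows that $\epsilon_4(\lambda_4)\ne\epsilon_5(\lambda_5)$.

Now choose an arc $\delta\subset C$ from $\alpha_2$ to $\alpha_1^+$ whose interior misses $\alpha_1\cup\alpha_1^+\cup\alpha_2$. The interior of the annulus $\delta\times\alpha_1$ misses $T\cup S\cup K$, so this annulus joins $\lambda_4$ to $\lambda_5$ in $W\setminus\nu\LL$. Rotation along the second factor $\alpha_1$ acts near the annulus, and it preserves the two translation-invariant framings, completed by normal vectors to oriented frames of $W$. Join these frames along $\delta\times\pt$ and rotate. This gives a framing over the whole annulus that restricts to the given framings at its ends. Hence $\epsilon_4(\lambda_4)=\epsilon_5(\lambda_5)$, a contradiction.
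\end{proof}

\section{Proof of Theorem~\ref{main}}

Suppose that $X$ is smoothable, and orient it so that $a=b^+(X)\le b^-(X)=b$. If $a<b$, use Case I with $h=a+1$ and put $\ell=b-a-1$. If $a=b\ge4$, use Case II with $h=a-3$ and put $\ell=0$.

Let $\Lambda$ be the lens space $L(2m+1,1)$ minus an open ball. Choose an embedded circle $\gamma$ generating $\pi_1(X_p)$, so that $\partial\nu\gamma=S^1\times S^2$, and set
\[ X_p'=\bigl((X_p\setminus\nu\gamma)\cup(S^1\times\Lambda)\bigr)\ \#\ \ell\,\CPb .\]
By van Kampen's theorem, $\pi_1(X_p')=\Z_2\times\Z_{2m+1}=\Z_{4m+2}$. Replacing $\nu\gamma$ by $S^1\times\Lambda$ preserves $\chi$ and $\sigma$. It also preserves oddness, since a surface of odd square can be moved off $\gamma$. By Proposition~\ref{form} and (T1), every $X_p'$ is homeomorphic to $X$.

The preimage of $\gamma$ in the simply connected manifold $M_p$ is a circle, which can be isotoped to an unknot in a ball. So the unique connected double cover of $X_p'$ is $M_p\#V$, where
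\[ V=\bigl((D^2\times S^2)\cup(S^1\times\Lambda)\bigr)\ \#\ 2\ell\,\CPb .\]
The first summand is a rational homology sphere, so $b_1(V)=b^+(V)=0$. The gluing in $V$ is determined by one of the two framings of the unknot, and we keep an infinite set of $p$ for which it is the same.

It remains to check the hypotheses of Lemma~\ref{growth} for the symplectic manifold $M$ and the two copies of $\LL$. This link has at least four components, each with a dual, and $b_1(M_p)=0$. The two copies of $F\times q_0$ form a closed orientable surface that meets the square-zero surface $\Sigma\times\pt\subset\partial W$ transversally once. Both surfaces miss the link, so its exterior contains a class of positive square.

By Lemma~\ref{growth}, the double covers $M_p\#V$ represent infinitely many diffeomorphism types. Hence so do the manifolds $X_p'$. \qed

\end{document}
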